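\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\loc}{\mathsf{loc}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\n}{\mathfrak{n}}
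\newcommand{\kp}{\kappa(\p)}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\kos}{/\!\!/}

\begin{document}
\title[Fibres of t-structures and the telescope conjecture]{Fibres of t-structures and the telescope conjecture\\ over a singular base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a commutative noetherian ring. We prove that compactly generated t-structures on the fibres of every $R$-algebra extend to the algebra if and only if $R\otimes\bQ$ is regular. In that case a homotopically smashing t-structure is compactly generated exactly when its fibres are, so the telescope conjecture passes from the fibres to the algebra. At each singular prime of characteristic zero we construct a finite free algebra for which the classification of localizing subcategories by fibres fails. With Koszul complexes in place of residue fields, we obtain a necessary and sufficient criterion for the telescope conjecture, valid for every algebra over every $R$.
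\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
The telescope conjecture for a derived category predicts that its smashing subcategories are generated by compact objects. Its version for t-structures predicts the same for the aisles of homotopically smashing t-structures. For a commutative noetherian ring $R$, these statements are theorems of Neeman \cite{Nee} and of Hrbek and Nakamura \cite{HN}. They fail for general rings \cite{Kel} and, by recent work of Frolov, even for smooth and proper categories \cite{Fro}.

For an $R$-algebra $A$, the natural strategy is to reduce to the fibres $A(\p)=A\otimes_R^{\mathbf L}\kp$. Antieau and Stevenson \cite{AS} began this programme for the constant families $RC$, where $C$ is a small category. They proved that localizing subcategories of $\cD(RC)$ correspond to arbitrary families of localizing subcategories of the fibres. They transferred the telescope conjecture from the fibre to the stalk category at each regular prime, and proved it globally for Dynkin quivers. For t-structures, Sabatini \cite{Sab} settled Dynkin quivers over any $R$, and Hrbek and Sabatini \cite{HS} settled finite quivers over artinian rings. The tensor version for quivers is treated in \cite{Sab2}. For finite projective algebras over a regular ring, Benson, Iyengar, Krause and Pevtsova \cite{BIKP} showed that the fibres detect membership in localizing subcategories.

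Three difficulties stand between these results and a general theorem: the base may be singular, the family need not be constant, and compact objects found at one prime must be extended over $\Spec(R)$ without leaving the aisle. We treat arbitrary algebras, including dg algebras, and determine the rings over which the reduction to fibres is available. The \emph{fibre} at $\p$ of an aisle or a localizing subcategory $\cU\subseteq\cD(A)$ consists of the objects of $\cD(A(\p))$ whose restriction lies in $\cU$.

\begin{mainthm}[Theorem \ref{Main}]\label{ThmA}
For a commutative noetherian ring $R$, the following are equivalent:
\begin{enumerate}
\item The ring $R\otimes_\bZ\bQ$ is regular (possibly zero).
\item For every $R$-algebra $A$ and every prime $\p$, each compactly generated t-structure in $\cD(A(\p))$ is the fibre of a compactly generated t-structure in $\cD(A)$.
\item For every $R$-algebra $A$ which is a finite free $R$-module and every prime $\p$, each compactly generated localizing subcategory of $\cD(A(\p))$ is the fibre of some localizing subcategory of $\cD(A)$.
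\end{enumerate}
Under these conditions, a homotopically smashing t-structure over any $R$-algebra $A$ is compactly generated if and only if all its fibres are. In particular, the telescope conjecture for all $\cD(A(\p))$ implies the telescope conjecture for $\cD(A)$.
\end{mainthm}

Thus singularities of positive residue characteristic never obstruct, and singularities of characteristic zero always do. For example, let $A$ be flat over $k[\varepsilon]/(\varepsilon^2)$. If $k$ has positive characteristic, reduction modulo $\varepsilon$ is a bijection on thick subcategories of perfect complexes. In characteristic zero this fails for an algebra of dimension $18$ (Example \ref{Dual}). So the classification in \cite{AS} does not extend to flat families. This contrasts with support $\tau$-tilting modules \cite{EJR} and semiorthogonal decompositions \cite{BOR}, which are insensitive to such thickenings. The obstruction is an action of the Weyl algebra, and this explains the role of the characteristic.

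A small enlargement of the fibres removes the obstruction. Let $K(\p)$ be the Koszul dg algebra over $R_\p$ on a minimal set of generators of $\p R_\p$.

\begin{mainthm}[Theorem \ref{Koszul}]\label{ThmB}
Let $A$ be any algebra over any commutative noetherian ring $R$. The telescope conjecture for t-structures holds in $\cD(A)$ if and only if it holds in $\cD(A\otimes_RK(\p))$ for every prime $\p$. The same is true for the stable telescope conjecture.
\end{mainthm}

If $A$ is module-finite over $R$, the cohomology of $A\otimes_RK(\p)$ is finite-dimensional over $\kp$. The problem for such algebras is therefore reduced to a finite-dimensional one. The same methods prove the telescope conjecture for t-structures in $\cD(RQ)$ for every finite quiver $Q$ and every $R$ (Corollary \ref{Quivers}). One question remains undecided here: we do not know whether the last implication of Theorem \ref{ThmA} can fail for a module-finite algebra when $R\otimes\bQ$ is singular.

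\subsection*{Structure of the paper}
\textbf{Section \ref{Prelim}} sets up base change for t-structures. \textbf{Section \ref{LTGS}} shows that homotopically smashing t-structures are determined by their fibres, and that compact generators can be spread out from the local rings. \textbf{Section \ref{Lifts}} lifts perfect complexes from the fibres in positive characteristic and constructs the obstruction in characteristic zero. \textbf{Section \ref{MainRes}} contains the proofs of Theorems \ref{ThmA} and \ref{ThmB} and their applications.

\subsection*{Notation and conventions}
Throughout, $R$ is a commutative noetherian ring and $A$ is a dg $R$-algebra, with no boundedness or finiteness assumption. We replace $A$ by a quasi-isomorphic dg algebra which is K-flat over $R$. Modules are left modules, gradings are cohomological, and tensor products of objects of derived categories are derived. Homotopy colimits and truncations of diagrams are taken in the usual $\infty$-categorical enhancement of $\cD(A)$. We write $\cD^c(A)$ for the compact objects and $X\kos s$ for the cone of $s\in R$ acting on $X$.

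A \emph{base algebra} is a dg $R$-algebra $S$, concentrated in degrees $\leq0$, which is graded-commutative and whose odd elements square to zero. We put $A_S=A\otimes_RS$, and abbreviate $A_{R_\p}$, $A_{\kp}$ and $X\otimes_R\kp$ to $A_\p$, $A(\p)$ and $X(\p)$. Restriction of scalars is usually omitted from the notation.

\section{Preliminaries}\label{Prelim}
\subsection{t-structures}
A \emph{preaisle} is a full subcategory closed under coproducts, positive shifts and extensions. It is then closed under summands, cones and all homotopy colimits. We denote by $\gen{\cS}$ the smallest preaisle containing $\cS$, and by $\loc\gen{\cS}$ the smallest localizing subcategory containing it. An exact functor $F$ which preserves coproducts satisfies $F\gen{\cS}\subseteq\gen{F\cS}$.

A t-structure is written $(\cU,\cV)$, with $\cV=\cU^\perp$. Its \emph{aisle} $\cU$ is a preaisle. Conversely, $\gen{\cS}$ is an aisle for every set $\cS$ \cite[Proposition 1.4.4.11]{Lur}. The t-structure is \emph{compactly generated} if $\cU=\gen{\cS}$ with $\cS\subseteq\cD^c(A)$. It is \emph{homotopically smashing} if $\cV$ is closed under directed homotopy colimits, and \emph{stable} if $\cU[1]=\cU$. Compactly generated t-structures are homotopically smashing. The (\emph{stable}) \emph{telescope conjecture} asserts the converse for all (stable) t-structures.

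If $X\to X'$ is the truncation of $X$ to $\cV$, then $\Hom(X',X')\cong\Hom(X,X')$. Hence $X\in\cU$ as soon as this truncation morphism is zero. We also need three standard facts.

\begin{lem}\label{Standard}
The following hold in $\cD(A)$.
\begin{enumerate}
\item The aisle of a homotopically smashing t-structure is generated by a set.
\item If $\cU$ is a compactly generated aisle, every morphism from a compact object to an object of $\cU$ factors through a compact object of $\cU$.
\item If $X\in\cD^c(A)$, then $X\oplus X[1]$ is represented by a finitely generated semifree module. If $P\in\cD^c(A_\p)$, then $P\oplus P[1]\cong Q_\p$ for some $Q\in\cD^c(A)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Truncations commute with directed homotopy colimits, and every object is such a colimit of compact objects. So the truncations of compact objects generate the aisle.

(2) The objects with this factorization property include the compact generators and are closed under coproducts and positive shifts. Consider a triangle $X'\to X\to X''\to X'[1]$ in which $X'$ and $X''$ have the property, and a morphism $P\to X$ with $P$ compact. Factor $P\to X''$ through a compact $C''\in\cU$. The morphism $C''\to X'[1]$ factors through the compact object $\cone(P\to C'')$, and then through $C'[1]$ for a compact $C'\in\cU$. This defines an extension $C$ of $C''$ by $C'$ mapping to $X$, and $P\to C''$ lifts to $C$. The difference between $P\to C\to X$ and the given morphism factors through $X'$. So $X$ has the property.

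(3) If $X$ is a summand of an object of a triangulated subcategory, then $X\oplus X[1]$ belongs to that subcategory, being the cone of an idempotent. Apply this to the finitely generated semifree modules, and to the objects $Q_\p$ with $Q$ compact. The latter form a triangulated subcategory because $\Hom(Q_\p,Q'_\p)=\Hom(Q,Q')_\p$.
\end{proof}

\subsection{Base change}
For a base algebra $S$ we have $\cD^{\leq0}(S)=\gen{S}$. Consequently
\begin{equation}\label{Action}
X\otimes_SM\in\gen{X}\qquad\text{for }X\in\cD(A_S)\text{ and }M\in\cD^{\leq0}(S).
\end{equation}
By adjunction, $\RHom_R(M,\cV)\subseteq\cV$ for every t-structure $(\cU,\cV)$ in $\cD(A)$ and every $M\in\cD^{\leq0}(R)$. If the t-structure is homotopically smashing, Lazard's theorem shows that $\cV$ is closed under tensoring with flat $R$-modules. Its truncations then commute with the localizations $X\mapsto X_\p$ and $X\mapsto X_s$.

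For a class $\cC\subseteq\cD(A)$, let $\cC_S\subseteq\cD(A_S)$ be its preimage under restriction. The \emph{fibre} of $\cC$ at $\p$ is $\cC(\p)=\cC_{\kp}$, and its \emph{Koszul fibre} is $\cC_{K(\p)}$.

\begin{prop}\label{Base}
Let $S$ be a base algebra.
\begin{enumerate}
\item Every $X\in\cD(A_S)$ belongs to $\gen{X\otimes_RS}$.
\item If $\cU=\gen{\cS}$ for a class $\cS\subseteq\cD(A)$, then $\cU_S=\gen{\cS\otimes_RS}$.
\item If $(\cU,\cV)$ is a homotopically smashing t-structure, so is $(\cU_S,\cV_S)$. It is stable, respectively compactly generated, whenever $(\cU,\cV)$ is.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The object $X$ is the homotopy colimit of its bar construction. The terms of the latter are $(X\otimes_RS^{\otimes_Rn})\otimes_RS$ for $n\geq0$, and they lie in $\gen{X\otimes_RS}$ by \eqref{Action}.

(2) The class $\cU_S$ is a preaisle, and it contains $\cS\otimes_RS$ by \eqref{Action}. If $X\in\cU_S$, then $X\otimes_RS\in\gen{\cS\otimes_RS}$, and (1) applies.

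(3) By (2) and Lemma \ref{Standard}(1), $\cU_S$ is an aisle. Adjunction gives $\cU_S^\perp=\cV_S$, and restriction preserves homotopy colimits. The last assertion follows from (2).
\end{proof}

\section{Local to global principle and Spreading}\label{LTGS}
\subsection{Local to global principle}
For $Y\in\cD(A)$, put
\[Y^\p=\RHom_{R_\p}(\kp,Y_\p)\in\cD(A(\p)).\]
The next statement adapts the local to global principle and the minimality theorem of \cite[Section 2]{Sab} to arbitrary algebras. We give a direct proof.

\begin{prop}\label{LTG}
Let $\cC\subseteq\cD(A)$ contain $0$ and be closed under extensions, summands, negative shifts and directed homotopy colimits. If $Y^\p\in\cC$ for every $\p$, then $Y\in\cC$.
\end{prop}
\begin{proof}
For a finite sequence $\mathbf a$ in $R$, let $K(\mathbf a)$ be its Koszul complex and put $Z(\mathbf a)=\RHom_R(K(\mathbf a),Y)$. We show that all $Z(\mathbf a)$ lie in $\cC$. The empty sequence then gives the result.

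Suppose not. Choose $Z=Z(\mathbf a)\notin\cC$ such that the ideal $\mathfrak a$ generated by $\mathbf a$ is maximal among those arising in this way. This ideal is proper. For $s\notin\mathfrak a$, the cocone $Z(\mathbf a,s)$ of $s\colon Z\to Z$ lies in $\cC$. If $s,s'\notin\mathfrak a$ and $ss'\in\mathfrak a$, the octahedral axiom puts the cocone of $ss'$ in $\cC$. That cocone is $Z\oplus Z[-1]$, a contradiction. So $\mathfrak a$ is a prime $\p$.

The cocone of $Z\to Z_\p$ is a filtered homotopy colimit of the objects $Z(\mathbf a,s)$ with $s\notin\p$, and so belongs to $\cC$. The complex $K(\mathbf a)_\p$ is a finite iterated extension of objects $\kp[i]$ with $i\geq0$. Hence $Z_\p$ is a finite iterated extension of objects $Y^\p[-i]$, and it also belongs to $\cC$. Therefore $Z\in\cC$, a contradiction.
\end{proof}

\begin{cor}\label{Detect}
Let $(\cU,\cV)$ be a homotopically smashing t-structure in $\cD(A)$.
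\begin{enumerate}
\item An object $Y$ lies in $\cV$ if and only if $Y^\p\in\cV(\p)$ for all $\p$. In particular, homotopically smashing t-structures with the same fibres are equal.
\item A compact object $P$ lies in $\cU$ if and only if $P(\p)\in\cU(\p)$ for all $\p$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) If $Y\in\cV$, then $Y_\p\in\cV$, and so $Y^\p\cong\RHom_R(\kp,Y_\p)\in\cV$. For the converse, apply Proposition \ref{LTG} to $\cV$.

(2) Necessity follows from \eqref{Action}. For sufficiency, let $\cC$ consist of all $Y$ such that $\Hom(P[i],Y)=0$ for $i\geq0$. As $P$ is compact, Proposition \ref{LTG} applies to $\cC$. By adjunction $\cC$ contains every $\cV(\p)$, so it contains $\cV$.
\end{proof}

\subsection{Spreading of compact generators}
A compact object of $\cD(A_\p)$ lying in an aisle extends to a compact object over $A$, up to a summand. The extension may leave the aisle at primes above $\p$. The following theorem corrects this, without any classification of the t-structures in the fibres. For commutative rings, a different stalk-local result is proved in \cite{HHZ}.

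\begin{thm}[\bf Spreading]\label{Spread}
Let $(\cU,\cV)$ be a homotopically smashing t-structure in $\cD(A)$. Assume that, for every prime $\p$,
\begin{equation}\label{Local}
\cU(\p)=\gen{P(\p)\mid P\in\cD^c(A_\p),\ P\in\cU}.
\end{equation}
Then $(\cU,\cV)$ is compactly generated.
\end{thm}
\begin{proof}
Let $(\cU_0,\cV_0)$ be the t-structure generated by $\cU\cap\cD^c(A)$. By Corollary \ref{Detect}(1), it is enough to prove that the inclusions $\cU_0(\p)\subseteq\cU(\p)$ are equalities. By noetherian induction, we fix $\p$ and assume equality at all $\q\supsetneq\p$.

Let $P$ be as in \eqref{Local}. Extend $P\oplus P[1]$ to a compact object over $A$, and tensor it with the Koszul complex on a set of generators of $\p$. The resulting compact object $Q$ has the following properties: $Q_\p\in\cU$, the localization $Q_\q$ vanishes unless $\q\supseteq\p$, and $P(\p)$ is a summand of $Q(\p)$. It suffices to show that $Q_\p\in\cU_0$.

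Take truncation triangles
\[X_0\longrightarrow Q\xrightarrow{\ \rho\ }N\longrightarrow X_0[1],\qquad W\xrightarrow{\ w\ }N\longrightarrow N'\longrightarrow W[1],\]
with $X_0\in\cU_0$, $N\in\cV_0$, $W\in\cU$ and $N'\in\cV$. Then $Q\to N'$ is the truncation of $Q$ to $\cV$, so $N'_\p=0$. Since $Q$ is compact, some $s\notin\p$ annihilates $Q\to N'$. It follows that
\[Q_s\in\cU\qquad\text{and}\qquad s\rho=wg\ \text{ for some }g\colon Q\to W.\]
The rest of the proof has four steps.

\smallskip\noindent(i) \emph{The object $W\kos s^2$ lies in $\cU_0$.} It lies in $\cU$. Let $Y$ be its truncation to $\cV_0$. Truncations commute with localization, so $Y_\q=0$ unless $\q$ contains $\p$ and $s$. For such $\q$, the induction hypothesis gives $Y^\q\in\cV_0(\q)=\cV(\q)$. Thus $Y\in\cV$ by Corollary \ref{Detect}(1), and the truncation morphism $W\kos s^2\to Y$ is zero.

\smallskip\noindent(ii) \emph{Dividing $g$ by $s^2$.} By (i) and Lemma \ref{Standard}(2), the composite $Q\xrightarrow{g}W\to W\kos s^2$ factors through a compact $C_0\in\cU_0$. As $s^4$ annihilates $W\kos s^2$, it also factors through $C=C_0\kos s^4$. The object $C$ is compact, lies in $\cU_0$, and satisfies $C_s=0$. Form a triangle $Q'\xrightarrow{\iota}Q\to C\to Q'[1]$. Then
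\[g\iota=s^2a\quad\text{for some }a\colon Q'\to W.\]

\smallskip\noindent(iii) \emph{Lifting $wa$ to a compact object.} The composite $Q'\xrightarrow{wa}N\to X_0[1]$ factors through $D[1]\to X_0[1]$ for some compact $D\in\cU_0$. Complete $D\to X_0\to Q$ to a triangle $D\to Q\xrightarrow{\epsilon}Q^+\to D[1]$, and choose a morphism of triangles from it to the truncation triangle of $Q$. We obtain $\rho^+\colon Q^+\to N$ with $\rho^+\epsilon=\rho$. The composite $Q'\to D[1]\to Q[1]$ vanishes, so $Q'\to D[1]$ lifts to a morphism $b_1\colon Q'\to Q^+$. The difference $wa-\rho^+b_1$ vanishes in $X_0[1]$, and hence equals $\rho c$ for some $c\colon Q'\to Q$. With $b=b_1+\epsilon c$ we get $\rho^+b=wa$.

\smallskip\noindent(iv) \emph{A new compact object of $\cU$.} Put
\[f=\epsilon\iota-sb\colon Q'\longrightarrow Q^+,\qquad G=\cone(f).\]
We check that $G(\q)\in\cU(\q)$ for all $\q$. If $s\in\q$, then $G(\q)\cong\cone(\epsilon\iota)(\q)$, and $\cone(\epsilon\iota)$ is an extension of $D[1]$ by $C$. If $s\notin\q$, then $G(\q)\cong G_s(\q)$. Both $Q'_s\cong Q_s$ and $Q^+_s$ lie in $\cU$, so $G_s\in\cU$. By Corollary \ref{Detect}(2), the compact object $G$ lies in $\cU$, and therefore in $\cU_0$.

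Now $s\rho^+f=s\rho\iota-s^2wa=wg\iota-wg\iota=0$. Hence $s\rho^+$ factors through $G$, and it vanishes because $N\in\cV_0$. So $s\rho=0$. The truncation morphism $Q_\p\to N_\p$ is then zero, and $Q_\p\in\cU_0$.
\end{proof}

\section{Perfect lifts and Obstructions}\label{Lifts}
In this section we fix a prime $\p$ and write $k=\kp$ and $K=K(\p)$. A perfect complex over $A(\p)$ rarely lifts to $A_\p$, but for Theorem \ref{Spread} we only need to lift the aisle which it generates. The idea of changing a generator so that it lifts appears, for deformations of schemes, in work of Lowen and Van den Bergh \cite{LV}.

\begin{defn}
We say that $A$ \emph{has perfect lifts at $\p$} if for every $X\in\cD^c(A(\p))$ there is $P\in\cD^c(A_\p)$ such that $\gen{P(\p)}=\gen{X}$.
\end{defn}

\subsection{Existence of perfect lifts}
Call a base algebra $S$ \emph{finite at $\p$} if $S^0=R_\p$, $H^0(S)=k$, and $S$ is a finitely generated free graded $R_\p$-module. The Koszul algebra $K$ is an example.

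\begin{lem}\label{Finite}
Let $S$ be finite at $\p$ and let $P\in\cD^c(A_S)$. Then $P$ is compact over $A_\p$, and $\gen{P(\p)}=\gen{P\otimes_Sk}$ in $\cD(A(\p))$.
\end{lem}
\begin{proof}
The first assertion holds because $A_S$ is compact over $A_\p$. Put $E=S\otimes_Rk$. This is a finite-dimensional base algebra with $H^0(E)=k$. In $\cD(E)$ it is a finite iterated extension of objects $k[i]$ with $i\geq0$. Also $k\in\cD^{\leq0}(E)=\gen{E}$. Thus $\gen{E}=\gen{k}$. Now apply the functor $P(\p)\otimes_E-\colon\cD(E)\to\cD(A(\p))$, which sends $E$ to $P(\p)$ and $k$ to $P\otimes_Sk$.
\end{proof}

\begin{thm}\label{Lift}
The algebra $A$ has perfect lifts at $\p$ in each of the following cases:
\begin{enumerate}
\item $R_\p$ is regular;
\item $k$ has characteristic $p>0$;
\item $A=A_0\otimes_\bZ R$ for a ring $A_0$ which is flat over $\bZ$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $X\in\cD^c(A(\p))$. By Lemma \ref{Finite}, it is enough to find $S$ finite at $\p$ and $P\in\cD^c(A_S)$ such that $P\otimes_Sk$ is isomorphic to $X$ or to $X\oplus X[1]$.

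(1) The morphism $K\to k$ is a quasi-isomorphism, so we take $S=K$ and $P=X$.

(2) By killing cycles, factor $K\to k$ through a quasi-isomorphism
\[S_\infty=K[T_1,T_2,\dots]\longrightarrow k.\]
Here the $T_j$ have negative degree, the even ones are polynomial variables, the odd ones are exterior variables, and $dT_j\in S_{j-1}=K[T_1,\dots,T_{j-1}]$; see \cite[Section 2.1]{Avr}. By Lemma \ref{Standard}(3), $X\oplus X[1]$ is represented by a finitely generated semifree $A_{S_\infty}$-module. Its differential involves only finitely many variables. Hence, for some $n$, there is a compact $A_{S_n}$-module $X_n$ with $X_n\otimes_{S_n}k\cong X\oplus X[1]$.

We construct a finite quotient of $S_n$. Since $p\in\p R_\p$, there is $\xi\in K^{-1}$ with $d\xi=p$. For each even variable $T_j$, put
\[\tau_j=T_j^p-\xi\,T_j^{p-1}\,dT_j.\]
The element $dT_j$ is an odd cycle, so its square is zero and $T_j^{p-1}dT_j$ is a cycle. Therefore
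\[d\tau_j=p\,T_j^{p-1}dT_j-(d\xi)\,T_j^{p-1}dT_j=0.\]
Let $S$ be the quotient of $S_n$ by the dg ideal generated by the $\tau_j$ with $j\leq n$. Each $\tau_j$ is a homogeneous monic polynomial of degree $p$ in $T_j$, with even coefficients in $S_{j-1}$. Successive division shows that $S$ is free over $K$ on the monomials in which even variables have exponent less than $p$ and odd variables have exponent at most $1$. Thus $S$ is finite at $\p$, and $S_n\to k$ factors through $S$. Take $P=X_n\otimes_{S_n}S$.

(3) By (2), we may assume that $k$ has characteristic zero. The completion of $R_\p$ then contains a coefficient field. So $\widehat K=K\otimes_{R_\p}\widehat{R_\p}$ is an augmented $k$-algebra, and $A_{\widehat K}\cong A(\p)\otimes_k\widehat K$. As $K\to\widehat K$ is a quasi-isomorphism, we can take $S=K$ and $P=X\otimes_k\widehat K$.
\end{proof}

\subsection{The obstruction in characteristic zero}\label{ObsSec}
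Assume that $R_\p$ is not regular. Choose $x_1,\dots,x_e\in\p$ which minimally generate $\p R_\p$, and form $K$ on these elements. They are not a regular sequence, so $H^{-1}(K)\neq0$. Choose a cycle $(a_1,\dots,a_e)\in K^{-1}$ which is not a boundary. After multiplying it by a unit of $R_\p$, we may assume that
\[a_i\in R\qquad\text{and}\qquad\sum_ia_ix_i=0\ \text{ in }R.\]
The minimality of the generators forces $a_i\in\p$.

Let $\Lambda$ be the $R$-algebra of the quiver with vertices $1,2,3$ and arrows
\[\alpha\colon1\to2,\qquad\beta_1,\dots,\beta_e\colon2\to1,\qquad\delta\colon2\to3,\qquad\gamma\colon3\to1,\]
subject to the following relations, in which paths are composed from right to left:
\begin{equation}\label{Relations}
\beta_i\alpha=x_i\,\mathrm{id}_1,\qquad\delta\alpha=0,\qquad\gamma\delta=\sum_ia_i\beta_i.
\end{equation}
For a complex $Z$ of modules, $Z_1,Z_2,Z_3$ denote its components at the vertices. Let $L_j$ be the simple $\Lambda(\p)$-module at the vertex $j$.

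\begin{lem}\label{Free}
The $R$-module $\Lambda$ is free of rank $2e+7$, and $\Lambda(\p)$ has global dimension $3$. In particular, $L_1$ is compact in $\cD(\Lambda(\p))$.
\end{lem}
\begin{proof}
Read \eqref{Relations} as rewriting rules from left to right. The only overlap is $\gamma\delta\alpha$, and both reductions give $0$ because $\sum a_ix_i=0$. By the diamond lemma \cite{Ber}, the irreducible paths form a basis. These are the three trivial paths together with $\alpha,\beta_i,\gamma,\delta,\alpha\beta_i,\alpha\gamma$.

In $\Lambda(\p)$, the right hand sides of \eqref{Relations} vanish. Writing $\Pi_j$ for the projective cover of $L_j$, we read off
\[\operatorname{rad}\Pi_1\cong L_2,\qquad\operatorname{rad}\Pi_2\cong\Pi_1^{\,e}\oplus L_3,\qquad\operatorname{rad}\Pi_3\cong\Pi_1.\]
So $L_3,L_2,L_1$ have projective dimensions $1,2,3$.
\end{proof}

\begin{thm}\label{Obstruction}
Assume moreover that $k$ has characteristic zero. Then
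\[L_1\otimes_Rk\notin\loc\gen{L_1}\quad\text{in }\cD(\Lambda(\p)).\]
Consequently, neither $\gen{L_1}$ nor $\loc\gen{L_1}$ is the fibre of a preaisle of $\cD(\Lambda)$.
\end{thm}
\begin{proof}
The last sentence follows from the first: if $L_1\in\cU(\p)$ for a preaisle $\cU$, then $L_1\otimes_Rk\in\cU(\p)$ by \eqref{Action}. We construct a cohomology operation which is locally nilpotent on $\loc\gen{L_1}$, but not on $L_1\otimes_Rk$.

\smallskip\noindent(i) \emph{The operation.} Let $Z$ be a complex of $\Lambda(\p)$-modules with $Z_2$ and $Z_3$ acyclic. Given a cycle $z_1\in Z_1$, choose $z_2$ with $dz_2=\alpha z_1$. Since $\delta\alpha=0$, we can choose $z_3$ with $dz_3=\delta z_2$. Since $\gamma\delta=0$ in $\Lambda(\p)$, the element $\gamma z_3$ is a cycle. Define
\[y\colon H^n(Z_1)\longrightarrow H^{n-2}(Z_1),\qquad y[z_1]=[\gamma z_3].\]
Another choice of $z_3$ changes $\gamma z_3$ by a boundary. If $z_2$ is changed by $dz_2'$, we may change $z_3$ by $\delta z_2'$, which is killed by $\gamma$. If $z_1=dz_1'$, we may take $z_2=\alpha z_1'$ and $z_3=0$. So $y$ is well defined.

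The operation $y$ is natural for chain maps, hence for morphisms in the derived category, and it commutes with shifts up to sign. Therefore the complexes $Z$ with $Z_2,Z_3$ acyclic and $y$ locally nilpotent on $H^*(Z_1)$ form a localizing subcategory. This subcategory contains $L_1$.

\smallskip\noindent(ii) \emph{A chain-level formula.} Let $F$ be a resolution of $L_1$ by finitely generated projective $\Lambda_\p$-modules. Then $L_1\otimes_Rk$ is represented by $F\otimes_Rk$. The complex $F_1$ is a free resolution of $k$ over $R_\p$. The complexes $F_2,F_3$ are acyclic, free and bounded above, so they have contracting homotopies $h_2,h_3$. Define operators on $F_1$ by
\[\sigma_i=\beta_ih_2\alpha,\qquad\eta=\gamma h_3\delta h_2\alpha.\]
With graded commutators, the relations \eqref{Relations} give
\begin{equation}\label{Homotopies}
[d,\sigma_i]=x_i,\qquad[d,\eta]=\gamma\delta h_2\alpha-\gamma h_3\delta\alpha=\sum_ia_i\sigma_i.
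\end{equation}
The reduction $\bar\eta$ of $\eta$ induces the operation $y$ on $H=H^*(F_1\otimes_Rk)$.

\smallskip\noindent(iii) \emph{The Weyl relation.} Take a minimal Cohen presentation $\widehat{R_\p}=B/I$. Thus $(B,\n)$ is regular local, and lifts $\tilde x_i$ of the $x_i$ form a regular system of parameters. Choose lifts $\tilde a_i\in\n$ of the $a_i$, and put $r=\sum\tilde a_i\tilde x_i\in I$.

We claim that $r\notin\n I$. Otherwise $r=\sum b_i\tilde x_i$ with $b_i\in I$. Then $(\tilde a_i-b_i)$ is a cycle in the Koszul complex of the regular sequence $(\tilde x_i)$, and so is a boundary. This makes $(a_i)$ a boundary in $K\otimes_{R_\p}\widehat{R_\p}$, hence in $K$, contrary to its choice.

Choose a $k$-linear map $\varphi\colon I/\n I\to k$ with $\varphi(r)=1$. Fix bases of the terms of $F_1$, and lift the matrices of $d,\sigma_i,\eta$ to matrices $\tilde d,\tilde\sigma_i,\tilde\eta$ over $B$. Applying $\varphi$ entrywise to a matrix with entries in $I$ gives an operator on $F_1\otimes_Rk$. Put $t=\varphi(\tilde d^{\,2})$, as in Eisenbud's construction of cohomology operators \cite{Eis}. It is a chain map of degree $2$, because $\tilde d$ commutes with $\tilde d^{\,2}$.

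By \eqref{Homotopies}, there are matrices $\theta_i,\theta$ with entries in $I$ such that
\[[\tilde d,\tilde\sigma_i]=\tilde x_i+\theta_i,\qquad[\tilde d,\tilde\eta]=\sum_i\tilde a_i\tilde\sigma_i+\theta.\]
Taking the commutator of the second identity with $\tilde d$, we find
\[[\tilde d^{\,2},\tilde\eta]=r+\sum_i\tilde a_i\theta_i+[\tilde d,\theta].\]
The middle term on the right has entries in $\n I$. Applying $\varphi$ therefore yields $[t,\bar\eta]=1+[\bar d,\varphi(\theta)]$. On $H$ this becomes
\[ty-yt=1.\]

\smallskip\noindent(iv) \emph{Conclusion.} We have $H^0=k$ and $H^2=0$. Thus a nonzero $v\in H^0$ satisfies $tv=0$, and so $ty^nv=n\,y^{n-1}v$ for all $n\geq1$. In characteristic zero, induction gives $y^nv\neq0$ for all $n$. By (i), $L_1\otimes_Rk$ does not lie in $\loc\gen{L_1}$.
\end{proof}

\section{Main results}\label{MainRes}
\subsection{Residue fibres}
\begin{prop}\label{Fibrewise}
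Assume that $A$ has perfect lifts at every prime.
\begin{enumerate}
\item Every (stable) compactly generated t-structure in $\cD(A(\p))$ is the fibre of a (stable) compactly generated t-structure in $\cD(A)$.
\item A homotopically smashing t-structure in $\cD(A)$ is compactly generated if and only if all its fibres are.
\item If the (stable) telescope conjecture holds in every $\cD(A(\p))$, then it holds in $\cD(A)$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) For each compact generator $X$ of the given aisle, choose $P\in\cD^c(A_\p)$ with $\gen{P(\p)}=\gen X$, and then $Q\in\cD^c(A)$ with $Q_\p\cong P\oplus P[1]$. By Proposition \ref{Base}(2), the objects $Q$ generate an aisle with the required fibre. In the stable case, use all their shifts.

(2) Necessity is Proposition \ref{Base}(3). Conversely, let $X$ be a compact object of $\cU(\p)$, and choose $P$ as in (1). The object $P'=P\otimes_RK(\p)$ is compact over $A_\p$. It is a finite iterated extension of objects $P(\p)[i]$ with $i\geq0$. These lie in $\gen X\subseteq\cU(\p)$, so $P'\in\cU$. Moreover, $P(\p)$ is a summand of $P'(\p)$, whence $X\in\gen{P'(\p)}$. So \eqref{Local} holds whenever $\cU(\p)$ is compactly generated, and Theorem \ref{Spread} applies.

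(3) Combine (2) with Proposition \ref{Base}(3).
\end{proof}

\begin{thm}\label{Main}
Let $R$ be a commutative noetherian ring.
\begin{enumerate}
\item If $R\otimes_\bZ\bQ$ is regular, the three conclusions of Proposition \ref{Fibrewise} hold for every dg $R$-algebra.
\item If $R\otimes_\bZ\bQ$ is not regular, there are a finite free $R$-algebra $\Lambda$, a prime $\p$, and a compactly generated localizing subcategory of $\cD(\Lambda(\p))$ which is not the fibre of any preaisle of $\cD(\Lambda)$.
\end{enumerate}
In particular, Theorem \ref{ThmA} holds.
\end{thm}
\begin{proof}
The local rings of $R\otimes_\bZ\bQ$ are the rings $R_\p$ for which $\kp$ has characteristic zero. If all of them are regular, then Theorem \ref{Lift}(1) and (2) provide perfect lifts at every prime. If one of them is not regular, apply Lemma \ref{Free} and Theorem \ref{Obstruction} at that prime.
\end{proof}

\subsection{Koszul fibres}
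\begin{thm}\label{Koszul}
Let $A$ be a dg algebra over a commutative noetherian ring $R$.
\begin{enumerate}
\item A homotopically smashing t-structure in $\cD(A)$ is compactly generated if and only if all its Koszul fibres are.
\item Every (stable) homotopically smashing t-structure in $\cD(A_{K(\p)})$ is the Koszul fibre of a (stable) homotopically smashing t-structure in $\cD(A)$.
\item The (stable) telescope conjecture holds in $\cD(A)$ if and only if it holds in $\cD(A_{K(\p)})$ for all $\p$.
\end{enumerate}
\end{thm}
\begin{proof}
Write $K=K(\p)$.

(1) Necessity is Proposition \ref{Base}(3). Suppose that $\cU_K=\gen\cS$ with $\cS\subseteq\cD^c(A_K)$. The objects of $\cS$ restrict to compact $A_\p$-modules lying in $\cU$. Proposition \ref{Base}(2) and Lemma \ref{Finite} give
\[\cU(\p)=\gen{(\cU\otimes_RK)\otimes_K\kp}=\gen{\cS\otimes_K\kp}=\gen{P(\p)\mid P\in\cS}.\]
Thus \eqref{Local} holds at $\p$, and Theorem \ref{Spread} gives sufficiency.

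(2) Let $(\cU',\cV')$ be the given t-structure, and put
\[\cU=\gen{\,\cU',\ (A\kos s)[i]\mid s\notin\p,\ i\in\bZ\,}\subseteq\cD(A).\]
This is an aisle by Lemma \ref{Standard}(1), and it is stable if $\cU'$ is. By adjunction, its right orthogonal consists of the objects $Y$ such that $Y\to Y_\p$ is invertible and $\RHom_{R_\p}(K,Y)\in\cV'$. Since $K$ is perfect over $R_\p$, this class is closed under directed homotopy colimits.

We have $\cU'\subseteq\cU_K=\gen{\cU'\otimes_RK}$. For the reverse inclusion, let $\xi_1,\dots,\xi_e$ be the exterior generators of $K$. The algebra $K\otimes_RK$ is the exterior algebra over $K$ on the cycles $\xi_j\otimes1-1\otimes\xi_j$. The powers of the ideal generated by these cycles form a finite filtration by bimodules. Its factors are sums of shifts $K[i]$ of the diagonal bimodule, with $i\geq0$. Hence $X\otimes_RK\cong X\otimes_K(K\otimes_RK)$ lies in $\gen X$ for every $X\in\cD(A_K)$. So $\cU_K=\cU'$.

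(3) This follows from (1), (2) and Proposition \ref{Base}(3).
\end{proof}

\subsection{Applications}
Over an artinian base there is a single fibre, and the results give a classification.

\begin{cor}\label{Artin}
Let $R$ be artinian local with residue field $k$ of positive characteristic. For every dg $R$-algebra $A$, taking the fibre is an isomorphism between the posets of compactly generated t-structures in $\cD(A)$ and in $\cD(A_k)$. It induces an isomorphism between the lattices of thick subcategories of $\cD^c(A)$ and of $\cD^c(A_k)$.
\end{cor}
\begin{proof}
The assignment preserves and reflects inclusions by Corollary \ref{Detect}, and it is surjective by Theorem \ref{Main}. It commutes with shifts, so it matches the stable t-structures. These correspond to the thick subcategories of compact objects.
\end{proof}

\begin{exmp}
Let $k$ have characteristic $p$, and let $Z$ be a finite central $p$-subgroup of a group $G$. Then $kG$ is free over the artinian local ring $kZ$, with fibre $k[G/Z]$. Hence $kG$ and $k[G/Z]$ have the same compactly generated t-structures and the same thick subcategories of perfect complexes, with no tensor condition imposed. The telescope conjecture for $\cD(k[G/Z])$ implies the one for $\cD(kG)$.
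\end{exmp}

\begin{exmp}\label{Dual}
Let $R=k[\varepsilon]/(\varepsilon^2)$, and take $e=1$ and $x_1=a_1=\varepsilon$ in Section \ref{ObsSec}. The algebra $\Lambda$ has dimension $18$ and relations
\[\beta\alpha=\varepsilon\,\mathrm{id}_1,\qquad\delta\alpha=0,\qquad\gamma\delta=\varepsilon\beta.\]
In every positive characteristic, each thick subcategory of $\cD^c(\Lambda/\varepsilon\Lambda)$ is generated by reductions of perfect $\Lambda$-complexes. In characteristic zero, the thick subcategory generated by $L_1$ is not.
\end{exmp}

Finally, constant families have no obstruction over any base. This removes the Dynkin hypothesis from the telescope theorems of \cite{AS,Sab}, and the artinian hypothesis from that of \cite{HS}.

\begin{cor}\label{Quivers}
For every commutative noetherian ring $R$ and every finite quiver $Q$, each homotopically smashing t-structure in $\cD(RQ)$ is compactly generated.
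\end{cor}
\begin{proof}
The algebra $RQ=\bZ Q\otimes_\bZ R$ has perfect lifts by Theorem \ref{Lift}(3). Its fibres $\kp Q$ are hereditary. Angeleri H\"ugel and Hrbek proved that every homotopically smashing t-structure over a hereditary ring is compactly generated \cite[Section 3]{AH}. Now apply Proposition \ref{Fibrewise}(3).
\end{proof}

\end{document}
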